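\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumptionA}{Assumption (A)}
\newtheorem*{assumptionU}{Assumption (UiT)}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\newcommand{\ent}{\mathbb H}
\newcommand{\Law}{\mathcal L}
\newcommand{\MI}{\mathsf I}
\newcommand{\wgrad}{\nabla_{\W}}
\newcommand{\bV}{\mathbf V}

\begin{document}

\title{Sharp propagation of chaos without a hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
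We give a short proof of the theorem of Arnese and Lacker that $k$ out of $n$ diffusions, interacting through a nonlinear function of their empirical measure, are within relative entropy $O(k^2/n^2)$ of independent McKean--Vlasov processes. A martingale expansion of the empirical measure and a bound on mutual information replace both the BBGKY hierarchy and the analysis of flows on the space of measures. Two Wasserstein derivatives of the drift suffice, in every dimension, where six were required before. For displacement monotone drifts the same argument gives the rate uniformly in time, with no smallness condition on the interaction.
\end{abstract}

\maketitle

\section{Introduction}

Consider $n$ particles in $\R^d$ evolving according to
\begin{equation}\label{eq:particles}
dY^i_t=V(m^n_t,Y^i_t)\,dt+\sqrt2\sigma\,dB^i_t,\qquad m^n_t=\frac1n\sum_{j=1}^n\delta_{Y^j_t}.
\end{equation}
The initial positions are iid with law $\mu_0$, and they are independent of the independent Brownian motions $B^1,\dots,B^n$. For large $n$, each particle should behave like the McKean--Vlasov process
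\begin{equation}\label{eq:MV}
dX_t=V(\mu_t,X_t)\,dt+\sqrt2\sigma\,dB_t,\qquad \mu_t=\Law(X_t).
\end{equation}
Write $\pi^k$ for the law of $Y^{[k]}=(Y^1,\dots,Y^k)$ and $\mu$ for the law of $X$. Our subject is the estimate
\begin{equation}\label{eq:goal}
\ent(\pi^k\,\|\,\mu^{\otimes k})=O(k^2/n^2),
\end{equation}
where $\ent$ is relative entropy.

Classical arguments, such as the coupling method of \cite{Sznitman}, compare all $n$ particles with independent copies of $X$ and then pass to $k$ of them by subadditivity. This gives the order $k/n$. Lacker \cite{Lacker} proved \eqref{eq:goal} for pairwise interactions $V(\nu,x)=\int\phi(x,y)\,d\nu(y)$, and showed by a Gaussian example that the rate is optimal. His proof uses the BBGKY hierarchy to bound the growth of the $k$-particle entropy in terms of the $(k+1)$-particle entropy.

Arnese and Lacker \cite{AL} extended \eqref{eq:goal} to drifts that are nonlinear in the measure. They linearize $V$ at $\mu_t$ and run the hierarchy twice on the linear part, first for the rate $k^3/n^2$ and then for $k^2/n^2$. Most of their work goes into the remainder. It is estimated by a second order weak error expansion \cite{CST}, which requires four derivatives of the McKean--Vlasov flow \cite{BLPR} and six of $V$. Their uniform in time theorem also uses logarithmic Sobolev inequalities, decay estimates for the derivatives of the flow, and a smallness condition on the interaction.

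The proof given here has the same starting point as those of \cite{Lacker,AL} and needs none of these tools. By Girsanov's theorem, the task is essentially to show that
\begin{equation}\label{eq:task}
\E\,\big|\E[\Delta^1_t\mid Y^{[k]}_s,\ s\le t]\big|^2=O(k/n^2),\qquad\text{where }\ \Delta^i_t:=V(m^n_t,Y^i_t)-V(\pi^1_t,Y^i_t).
\end{equation}
The system is a function of the independent \emph{inputs} $\xi^j=(Y^j_0,B^j)$, and each input moves $m^n_t$ by $O(1/n)$. Revealing the inputs one at a time therefore writes $V(m^n_t,x)-V(\pi^1_t,x)$ as a sum of $n$ martingale differences of size $1/n$, up to an error $O(1/n)$. The first $k$ differences have total variance $O(k/n^2)$, which is small enough. The others have total variance $O(1/n)$, but they depend only on $\xi^{k+1},\dots,\xi^n$. A second use of Girsanov's theorem shows that the first $k$ particles carry only $O(k/n)$ units of information about these inputs. The squared conditional mean of a centered subgaussian variable is at most of the order of its variance proxy times the information observed. Thus the remaining differences contribute $O(1/n)\cdot O(k/n)$, which is \eqref{eq:task}.

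\section{Results}

\subsection{Notation}

We write $\mathcal P_2(\R^d)$ for the probability measures with finite second moment and $\W_p$ for the Wasserstein distances. For a process $Z$, its path on $[0,t]$ is $Z[t]$. For a law $\nu$ on path space, $\nu[t]$ is its restriction to $[0,t]$ and $\nu_t$ is its time-$t$ marginal. Random elements take values in Polish spaces. The mutual information of $Z$ and $\zeta$ is
\[
\MI(Z;\zeta)=\ent\big(\Law(Z,\zeta)\,\|\,\Law(Z)\otimes\Law(\zeta)\big).
\]
By the chain rule for relative entropy, every probability measure $\nu$ satisfies
\begin{equation}\label{eq:MI}
\MI(Z;\zeta)\le\ent\big(\Law(Z,\zeta)\,\|\,\nu\otimes\Law(\zeta)\big).
\end{equation}

Let $\|U\|_2=(\E|U|^2)^{1/2}$, and let $\|U\|_\psi=\inf\{K>0:\E e^{|U|^2/K^2}\le2\}$ be the subgaussian norm. The latter controls all moments, and by Jensen's inequality it does not increase under conditional expectation. There is a universal constant $c$ such that every centered real $U$ satisfies
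\begin{equation}\label{eq:mgf}
\E e^{U}\le \exp\big(c\|U\|_\psi^2\big);
\end{equation}
see \cite[Section 2.5]{Vershynin}.

\subsection{Assumptions and main results}

\begin{assumptionA}
We have $\sigma>0$ and $\|Y^1_0\|_\psi<\infty$. There is a constant $L$ such that the following hold for all $\nu,\eta\in\mathcal P_2(\R^d)$ and $x,x'\in\R^d$.
\begin{enumerate}
\item $|V(\nu,x)-V(\eta,x')|\le L\big(|x-x'|+\W_1(\nu,\eta)\big)$.
\item For some Borel function $\delta_mV(\nu,x,y)\in\R^d$ which is $L$-Lipschitz in $y$,
\begin{equation}\label{eq:taylor}
\Big|V(\eta,x)-V(\nu,x)-\int\delta_mV(\nu,x,y)\,d(\eta-\nu)(y)\Big|\le L\,\W_1^2(\nu,\eta).
\end{equation}
\end{enumerate}
\end{assumptionA}

Under (A)(1), equations \eqref{eq:particles} and \eqref{eq:MV} have unique strong solutions, and these are square integrable.

\begin{theorem}\label{th:short}
Assume (A) and let $T>0$. There is a constant $C$, depending only on $T$, $L$, $\sigma$, $d$ and $\|Y_0^1\|_\psi$, such that
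\[
\ent\big(\pi^k[T]\,\|\,\mu^{\otimes k}[T]\big)\le C\,\frac{k^2}{n^2},\qquad 1\le k\le n.
\]
\end{theorem}

For bounds that are uniform in time we add displacement monotonicity.

\begin{assumptionU}
Assumption (A) holds, and there is $\lambda>0$ such that all square integrable $\R^d$-valued random variables $U,U'$ satisfy
\begin{equation}\label{eq:monotone}
\E\big[\big(V(\Law(U),U)-V(\Law(U'),U')\big)\cdot(U-U')\big]\le-\lambda\,\E|U-U'|^2.
\end{equation}
\end{assumptionU}

\begin{theorem}\label{th:uit}
Assume (UiT). There is a constant $C$, depending only on $\lambda$, $L$, $\sigma$, $d$ and $\|Y_0^1\|_\psi$, such that
\[
\sup_{t\ge0}\ent\big(\pi^k_t\,\|\,\mu_t^{\otimes k}\big)\le C\,\frac{k^2}{n^2},\qquad 1\le k\le n.
\]
\end{theorem}

\begin{corollary}\label{co:metrics}
Both theorems remain true with $\ent$ replaced by the squared total variation distance, or by $\W_2^2$ (with the supremum norm on paths in Theorem \ref{th:short}).
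\end{corollary}

The total variation bounds follow from Pinsker's inequality. The Wasserstein bounds are obtained in the proofs of the theorems.

\begin{remark}
We never use time homogeneity. The proofs apply verbatim to a drift $V_t$ that is measurable in $t$, provided that the assumptions hold with constants independent of $t$ and that $V_t(\delta_0,0)$ is locally bounded. This is the form of Theorem \ref{th:short} used in \cite{AL} for mean field games and control.
\end{remark}

\subsection{Comments on the assumptions}

Theorems \ref{th:short} and \ref{th:uit} contain Theorems 2.3 and 2.8 of \cite{AL}, as we now check. There $\mu_0$ satisfies a T$_1$ transport inequality, which is equivalent to $\|Y^1_0\|_\psi<\infty$ \cite[Theorem 2.3]{DGW}. The drift is assumed to have bounded Lipschitz derivatives of orders one through six in space and measure. We need only the boundedness of $\nabla_xV$, $\wgrad V$ and $\wgrad^2V$. Here $\wgrad f=\nabla_y\delta_mf$, where $\delta_m f$ is the flat derivative, which satisfies
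\begin{equation}\label{eq:flat}
f(\eta)-f(\nu)=\int_0^1\!\!\int\delta_mf(\nu_s,y)\,d(\eta-\nu)(y)\,ds,\qquad \nu_s=(1-s)\nu+s\eta.
\end{equation}
By \eqref{eq:flat}, a function with bounded Wasserstein derivative is Lipschitz for $\W_1$. Applied to $V$, this gives (A)(1). Applied to $\wgrad V$, it shows that $y\mapsto\delta_mV(\nu_s,x,y)-\delta_mV(\nu,x,y)$ has Lipschitz constant at most $C\W_1(\nu,\eta)$. Inserting this in \eqref{eq:flat} gives \eqref{eq:taylor}. Some hypothesis beyond (A)(1) is necessary, by \cite[Example 2.10]{AL}.

A pairwise interaction with Lipschitz kernel $\phi$ satisfies (A)(1) and (A)(2) with $\delta_mV=\phi$, since the left side of \eqref{eq:taylor} vanishes. The kernel need not be differentiable.

In addition to \eqref{eq:monotone}, the uniform in time theorem of \cite{AL} requires $\sup|\wgrad V|^2_{\rm op}<\lambda^2/3$. Whether such a condition can be dropped is left open in \cite[Section 2.3]{AL}, even for pairwise interactions. Theorem \ref{th:uit} shows that it can.

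Our method does rely on independent initial positions and on Lipschitz dependence on the inputs. For pairwise interactions, the hierarchy also handles non-product initial laws and bounded measurable kernels \cite{Lacker,LLF}. We do not recover those results.

\subsection{Application: mean field Langevin dynamics}

These dynamics, introduced in \cite{HRSS}, correspond to $V=-\wgrad\Psi$ for a functional $\Psi$ on $\mathcal P_2(\R^d)$.

\begin{corollary}
Suppose that $U\mapsto\Psi(\Law(U))$ is $\lambda$-convex on $L^2$ for some $\lambda>0$, and differentiable with gradient $\wgrad\Psi(\Law(U),U)$. If (A) holds for $V=-\wgrad\Psi$, then $\sup_{t\ge0}\ent(\pi^k_t\,\|\,\mu_t^{\otimes k})=O(k^2/n^2)$.
\end{corollary}

\begin{proof}
The gradient of a $\lambda$-convex function on a Hilbert space is $\lambda$-monotone. This is \eqref{eq:monotone}, so Theorem \ref{th:uit} applies.
\end{proof}

\subsection{Related literature}

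The closest work is \cite{AL}, to which the rate for nonlinear drifts is due. The reduction of \eqref{eq:goal} to a bound on a conditional drift comes from \cite{Lacker}. For pairwise interactions, the sharp rate was proved uniformly in time under a smallness condition in \cite{LLF}, and at equilibrium without one in \cite{RW}. The bound $\E|\Delta^1_t|^2=O(1/n)$, which we prove along the way, is a version of the strong error estimate of Szpruch and Tse \cite{ST}.

The individual tools below are known. Lemma \ref{lm:info} is a vector form of the inequalities of Russo and Zou \cite{RZ} for adaptively selected statistics; see also \cite{XR}. Martingale bounds for functions with subgaussian differences appear in \cite{DGW,Kontorovich}. Duerinckx \cite{Duerinckx} measured the size of chaos by resampling one particle, and \cite{BD} develops that approach for Brownian systems. Jourdain and Tse \cite{JT} expand a nonlinear functional of an iid empirical measure one sample at a time, much as we do in Section \ref{se:expansion}. Lemma \ref{lm:shift} is a coupling by change of measure in the style of \cite{ATW,AC}. What we add is the use of the information between the tagged particles and the inputs of the other particles, together with a martingale expansion that yields the fluctuation and the bias of the drift at once.

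\subsection{Outline}

Section \ref{se:entropy} deduces both theorems from one estimate on $\Delta^1_t$, Proposition \ref{pr:key}, which is proved in Section \ref{se:fluctuation}. Sections \ref{se:uit} and \ref{se:resampleuit} are not needed for Theorem \ref{th:short}.

\section{Entropy estimates via mutual information}\label{se:entropy}

From now on (A) is in force. The letter $C$ denotes constants with the dependencies listed in the theorem being proved; in particular they never depend on $k$ or $n$. Recall the inputs $\xi^j=(Y^j_0,B^j)$, and set $\xi^{>k}=(\xi^{k+1},\dots,\xi^n)$, which is trivial when $k=n$. With $\Delta^i_t$ as in \eqref{eq:task}, the particle system reads
\begin{equation}\label{eq:centered}
dY^i_t=\big(V(\pi^1_t,Y^i_t)+\Delta^i_t\big)\,dt+\sqrt2\sigma\,dB^i_t.
\end{equation}

\subsection{Two entropy inequalities}

Fix a filtration $(\mathcal F_t)$ with an $\R^N$-valued Brownian motion $W$. Let $b(t,z)$ be measurable and $L$-Lipschitz in $z$, with $b(\cdot,0)$ bounded on $[0,T]$. Let $\alpha$ be progressively measurable with $\E\int_0^T|\alpha_t|^2dt<\infty$. Consider adapted solutions of
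\begin{equation}\label{eq:pair}
dZ_t=\big(b(t,Z_t)+\alpha_t\big)dt+\sqrt2\sigma\,dW_t,\qquad dX_t=b(t,X_t)\,dt+\sqrt2\sigma\,dW_t,\qquad X_0=Z_0.
\end{equation}

\begin{lemma}\label{lm:girsanov}
For every $\mathcal F_0$-measurable $\zeta$,
\[
\ent\big(\Law(Z[T],\zeta)\,\|\,\Law(X[T],\zeta)\big)\le\frac1{4\sigma^2}\int_0^T\E|\alpha_t|^2\,dt.
\]
\end{lemma}

\begin{proof}
Suppose first that $\int_0^T|\alpha_t|^2dt$ is bounded. Girsanov's theorem gives a measure $\Q$, equal to $\P$ on $\mathcal F_0$, under which $W+(\sqrt2\sigma)^{-1}\int_0^\cdot\alpha_t\,dt$ is a Brownian motion, and $\ent(\P\,\|\,\Q)$ equals the right side above. By uniqueness for the second equation in \eqref{eq:pair}, the law of $(Z[T],\zeta)$ under $\Q$ is the law of $(X[T],\zeta)$ under $\P$. The claim follows by data processing. In general, set $\alpha$ to zero once $\int_0^t|\alpha_s|^2ds$ reaches $r$. The resulting solution equals $Z$ on $[0,T]$ with probability tending to one as $r\to\infty$, and we conclude by lower semicontinuity of entropy.
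\end{proof}

\begin{lemma}\label{lm:info}
Let $Z,\zeta$ be random elements and $s>0$. Let $F$ be a measurable $\R^d$-valued function such that $\E e^{\theta\cdot F(z,\zeta)}\le e^{s^2|\theta|^2/2}$ for every fixed $z$ and every $\theta\in\R^d$. Then
\begin{align}
\E|F(Z,\zeta)|^2&\le4s^2\big(d+\MI(Z;\zeta)\big),\label{eq:info1}\\
\E\big|\E[F(Z,\zeta)\mid Z]\big|^2&\le2s^2\,\MI(Z;\zeta).\label{eq:info2}
\end{align}
\end{lemma}

\begin{proof}
Assume $\MI(Z;\zeta)<\infty$, and let $Z'$ be a copy of $Z$ independent of $\zeta$. For nonnegative or integrable $g(Z,\zeta)$, the Donsker--Varadhan inequality states that
\[
\E g(Z,\zeta)\le\MI(Z;\zeta)+\log\E e^{g(Z',\zeta)}.
\]
Averaging the hypothesis over $\theta\sim N(0,I_d/(2s^2))$ gives $\E e^{|F(z,\zeta)|^2/(4s^2)}\le2^{d/2}$. Taking $g=|F|^2/(4s^2)$ proves \eqref{eq:info1}. Next write $h(Z)=\E[F(Z,\zeta)\mid Z]$, which is now known to be square integrable, and take
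\[
g(z,\zeta)=s^{-2}\big(h(z)\cdot F(z,\zeta)-\tfrac12|h(z)|^2\big).
\]
Then $\E e^{g(Z',\zeta)}\le1$ and $\E g(Z,\zeta)=\E|h(Z)|^2/(2s^2)$, which proves \eqref{eq:info2}.
\end{proof}

\subsection{Short time analysis}

The following estimate is proved in Section \ref{se:fluctuation}.

\begin{proposition}\label{pr:key}
Let $t\le T$ and $1\le k\le n$, and let $Z$ be a random element of which $Y^1_t$ is a measurable function. Then $\E|\Delta^1_t|^2\le C$, and
\begin{equation}\label{eq:key}
\E\big|\E[\Delta^1_t\mid Z]\big|^2\le\frac{Ck}{n^2}\big(1+\MI(Y^1_t;\xi^{>1})\big)+\frac Cn\,\MI(Z;\xi^{>k}).
\end{equation}
Under (UiT), the constant $C$ does not depend on $T$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:short}]
Throughout, $t\le T$.

\emph{Step 1: the information.} Enlarge the Brownian filtration so that $\mathcal F_0$ contains all initial positions and $\zeta=\xi^{>k}$. Then $B^{[k]}$ is still a Brownian motion. Apply Lemma \ref{lm:girsanov} to the first $k$ equations in \eqref{eq:centered}, with $b(t,z)=(V(\pi^1_t,z^i))_{i\le k}$ and $\alpha=(\Delta^i)_{i\le k}$. The comparison process $X$ is a function of $\xi^1,\dots,\xi^k$, so it is independent of $\zeta$. By \eqref{eq:MI} and exchangeability,
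\begin{equation}\label{eq:infobound}
\MI\big(Y^{[k]}[t];\xi^{>k}\big)\le Ck\sup_{s\le t}\E|\Delta^1_s|^2.
\end{equation}

\emph{Step 2: the conditional drift.} Since $\E|\Delta^1_s|^2\le C$, the case $k=1$ of \eqref{eq:infobound} gives $\MI(Y^1_t;\xi^{>1})\le C$. Now use \eqref{eq:key} with $k=n$ and $Z=Y^{[n]}_t$. The last term vanishes and $\Delta^1_t$ is a function of $Z$, so $\E|\Delta^1_t|^2\le C/n$. The right side of \eqref{eq:infobound} is therefore at most $Ck/n$. Using \eqref{eq:key} with $Z=Y^{[k]}[t]$, and exchangeability, we obtain
\begin{equation}\label{eq:conditional}
\E|\widehat\Delta^i_t|^2\le\frac{Ck}{n^2}\quad\text{for } i\le k,\qquad\text{where }\ \widehat\Delta^i_t=\E\big[\Delta^i_t\mid Y^{[k]}[t]\big].
\end{equation}

\emph{Step 3: comparison with the limit.} Choose progressively measurable versions of the $\widehat\Delta^i$, and define $W=(W^i)_{i\le k}$ by $W_0=0$ and
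\[
dY^i_t=\big(V(\pi^1_t,Y^i_t)+\widehat\Delta^i_t\big)dt+\sqrt2\sigma\,dW^i_t.
\]
By \eqref{eq:centered} and the tower property, $W$ is a continuous martingale in the filtration of $Y^{[k]}$. It has the same quadratic variation as $B^{[k]}$, so it is a Brownian motion by L\'evy's theorem. We are thus in the setting of \eqref{eq:pair} with $Z=Y^{[k]}$, $b(t,z)=(V(\mu_t,z^i))_{i\le k}$ and
\[
\alpha^i_t=\widehat\Delta^i_t+V(\pi^1_t,Y^i_t)-V(\mu_t,Y^i_t).
\]
The comparison process $X$ now has law $\mu^{\otimes k}$. By \eqref{eq:conditional},
\begin{equation}\label{eq:alpha}
\|\alpha^i_t\|_2\le\frac{C\sqrt k}{n}+L\,\W_1(\pi^1_t,\mu_t).
\end{equation}
Take $k=1$ first. The function $u(t)=\E|Y^1_t-X^1_t|$ dominates $\W_1(\pi^1_t,\mu_t)$, so $u(t)\le\int_0^t(2Lu(s)+C/n)\,ds$. Gronwall's inequality gives $\W_1(\pi^1_t,\mu_t)\le C/n$.

For general $k$, \eqref{eq:alpha} now gives $\E|\alpha_t|^2\le Ck^2/n^2$, and Lemma \ref{lm:girsanov} with trivial $\zeta$ proves the theorem. The Wasserstein bound of Corollary \ref{co:metrics} follows from $\sup_{t\le T}|Y^{[k]}_t-X_t|\le e^{LT}\int_0^T|\alpha_t|\,dt$.
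\end{proof}

\subsection{Uniform in time analysis}\label{se:uit}

Assume (UiT). We will repeat the three steps with time marginals in place of paths. Two elementary facts are needed. First,
\begin{equation}\label{eq:dissipative}
\big(V(\nu,x)-V(\nu,x')\big)\cdot(x-x')\le-\lambda|x-x'|^2.
\end{equation}
To see this, let $(U,U')=(x,x')$ with probability $\varepsilon$, and otherwise let $U=U'$ have law $\nu$. Apply \eqref{eq:monotone}, divide by $\varepsilon$, and send $\varepsilon\to0$.

Second, let $u,f\ge0$, with $u^2$ absolutely continuous and $u(0)=0$. Then
\begin{equation}\label{eq:ode}
\tfrac12(u^2)'\le-\lambda u^2+fu\quad\text{implies}\quad u(t)\le\mathcal Kf(t):=\int_0^te^{-\lambda(t-s)}f(s)\,ds.
\end{equation}
Indeed, $v=(u^2+\varepsilon^2)^{1/2}$ satisfies $v'\le-\lambda v+\lambda\varepsilon+f$, and we may integrate and send $\varepsilon\to0$.

\begin{lemma}\label{lm:shift}
In the setting of \eqref{eq:pair}, suppose that $(b(t,z)-b(t,z'))\cdot(z-z')\le-\lambda|z-z'|^2$, and that $\|\alpha_t\|_2\le A$ for almost every $t\le T$. Then $\|Z_t-X_t\|_2\le A/\lambda$ for $t\le T$, and for every $\mathcal F_0$-measurable $\zeta$,
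\[
\ent\big(\Law(Z_T,\zeta)\,\|\,\Law(X_T,\zeta)\big)\le\frac{A^2}{4\sigma^2}\Big(1+\frac{2L+1}\lambda\Big)^2.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ode}, $|Z_t-X_t|\le\mathcal K|\alpha|(t)$, which gives the first claim. Let $\chi(t)=(t-T+1)_+$ and $\bar Z=X+\chi\,(Z-X)$, so that $\bar Z_0=X_0$ and $\bar Z_T=Z_T$. Then $\bar Z$ solves the first equation in \eqref{eq:pair} with $\alpha$ replaced by
\[
\gamma_t=b(t,X_t)-b(t,\bar Z_t)+\chi'(t)(Z_t-X_t)+\chi(t)\big(b(t,Z_t)-b(t,X_t)+\alpha_t\big).
\]
This vanishes for $t<T-1$, and $|\gamma_t|\le(2L+1)|Z_t-X_t|+|\alpha_t|$. Apply Lemma \ref{lm:girsanov} to $\bar Z$ and project to time $T$.
\end{proof}

We also use the mimicking theorem of Brunick and Shreve \cite[Corollary 3.7]{BS}, in the case of constant noise. Suppose that $dZ_t=\beta_t\,dt+\sqrt2\sigma\,dB_t$, where $\beta$ is adapted and $\E\int_0^t|\beta_s|\,ds<\infty$ for all $t$. Then there is a measurable function $\hat\beta$ with $\hat\beta(t,Z_t)=\E[\beta_t\mid Z_t]$ for almost every $t$, and a weak solution of $d\hat Z_t=\hat\beta(t,\hat Z_t)\,dt+\sqrt2\sigma\,dW_t$ with $\Law(\hat Z_t)=\Law(Z_t)$ for every $t$.

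\begin{proof}[Proof of Theorem \ref{th:uit}]
No constant in this proof depends on time. By \eqref{eq:dissipative}, we may use Lemma \ref{lm:shift} instead of Lemma \ref{lm:girsanov} in Step 1 above. This gives
\[
\MI\big(Y^{[k]}_t;\xi^{>k}\big)\le Ck\sup_{s\le t}\E|\Delta^1_s|^2.
\]
Step 2 used only this bound and Proposition \ref{pr:key}. Repeating it with $Z=Y^{[k]}_t$ yields
\[
\E\big|\E[\Delta^i_t\mid Y^{[k]}_t]\big|^2\le Ck/n^2,\qquad i\le k,\quad t\ge0.
\]
The mimicking theorem, applied to $Y^{[k]}$, now provides a process $\hat Y$ with $\Law(\hat Y_t)=\pi^k_t$ and
\[
d\hat Y^i_t=\big(V(\pi^1_t,\hat Y^i_t)+a^i_t\big)dt+\sqrt2\sigma\,dW^i_t,\qquad \|a^i_t\|_2\le C\sqrt k/n\ \text{ for almost every }t.
\]
As in Step 3, view this as \eqref{eq:pair} with $b(t,z)=(V(\mu_t,z^i))_{i\le k}$. Then $X$ has law $\mu^{\otimes k}$, and the perturbation $\alpha^i_t=a^i_t+V(\pi^1_t,\hat Y^i_t)-V(\mu_t,\hat Y^i_t)$ satisfies \eqref{eq:alpha}.

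Take $k=1$ and $u(t)=\|\hat Y^1_t-X^1_t\|_2$. Since $\hat Y^1_t$ and $X^1_t$ have laws $\pi^1_t$ and $\mu_t$, monotonicity \eqref{eq:monotone} gives $\frac12(u^2)'\le-\lambda u^2+Cu/n$. By \eqref{eq:ode}, $\W_1(\pi^1_t,\mu_t)\le u(t)\le C/n$ for all $t$.

For general $k$, \eqref{eq:alpha} now gives $\|\alpha_t\|_2\le Ck/n$. Lemma \ref{lm:shift} with trivial $\zeta$ proves both the theorem and the corresponding Wasserstein bound.
\end{proof}

\section{Analysis of the drift fluctuation}\label{se:fluctuation}

For $y\in(\R^d)^n$, let $m_y$ be its empirical measure and let $\bV(y)=(V(m_y,y^i))_{i\le n}$. Since $\W_1(m_y,m_{y'})\le\frac1n\sum_i|y^i-y'^i|$, the map $\bV$ is $2L$-Lipschitz, both for the norm $\sum_i|y^i|$ and for the Euclidean norm. As the noise is additive, \eqref{eq:particles} can be solved path by path, and $Y$ is a measurable function of $\xi^1,\dots,\xi^n$.

\subsection{Resampling one input}

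Fix $j$. Let $\widetilde\xi^j=(\widetilde Y^j_0,\widetilde B^j)$ be an independent copy of $\xi^j$. Let $\widetilde Y$ be the solution obtained when $\xi^j$ is replaced by $\widetilde\xi^j$ and the other inputs are kept, and let $\widetilde m^n_t$ be its empirical measure.

\begin{lemma}\label{lm:resample}
For each $t\le T$ there is a measurable function $r_t$ such that
\[
\W_1(m^n_t,\widetilde m^n_t)\le\frac1n\,r_t(\xi^j,\widetilde\xi^j),\qquad\|r_t(\xi^j,\widetilde\xi^j)\|_\psi\le C.
\]
Under (UiT), the constant $C$ does not depend on $T$.
\end{lemma}

\begin{proof}[Proof on a bounded time interval]
The sum $S_t=\sum_i|Y^i_t-\widetilde Y^i_t|$ dominates $n\W_1(m^n_t,\widetilde m^n_t)$ and satisfies
\[
S_t\le|Y^j_0-\widetilde Y^j_0|+\sqrt2\sigma|B^j_t-\widetilde B^j_t|+2L\int_0^tS_s\,ds.
\]
By Gronwall's inequality we may take $r_t=e^{2LT}\big(|Y^j_0-\widetilde Y^j_0|+\sqrt2\sigma\sup_{s\le T}|B^j_s-\widetilde B^j_s|\big)$, which is subgaussian.
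\end{proof}

The uniform in time statement is proved in Section \ref{se:resampleuit}.

\subsection{Proof of Proposition \ref{pr:key}}\label{se:expansion}

Fix $t$, and consider the random probability measures
\[
M_j=\E[m^n_t\mid\xi^j,\dots,\xi^n],\qquad j=1,\dots,n+1.
\]
They lie in $\mathcal P_2(\R^d)$, with $M_1=m^n_t$ and, by exchangeability, $M_{n+1}=\E m^n_t=\pi^1_t$. With $\widetilde m^n_t$ as in Lemma \ref{lm:resample}, we have $M_{j+1}=\E[\widetilde m^n_t\mid\xi^j,\dots,\xi^n]$. Convexity of $\W_1$ therefore gives
\begin{equation}\label{eq:increment}
\W_1(M_j,M_{j+1})\le\frac{\rho_j}n,\qquad\text{where }\ \rho_j=\E[r_t(\xi^j,\widetilde\xi^j)\mid\xi^j],\qquad\|\rho_j\|_\psi\le C.
\end{equation}
In particular $|\Delta^1_t|\le L\W_1(M_1,M_{n+1})\le\frac Ln\sum_j\rho_j$, which proves that $\E|\Delta^1_t|^2\le C$.

For $x\in\R^d$ define
\[
D_j(x)=\int\delta_mV(M_{j+1},x,y)\,d(M_j-M_{j+1})(y).
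\]
Apply \eqref{eq:taylor} to each pair $(M_{j+1},M_j)$ and sum over $j$. This gives, for all $x$ simultaneously,
\begin{equation}\label{eq:expansion}
\Big|V(m^n_t,x)-V(\pi^1_t,x)-\sum_{j=1}^nD_j(x)\Big|\le\frac L{n^2}\sum_{j=1}^n\rho_j^2.
\end{equation}

The variable $D_j(x)$ is a function of $x$ and $\xi^j,\dots,\xi^n$. For fixed $x$ it is centered given $\xi^{>j}$, because $\E[M_j\mid\xi^{>j}]=M_{j+1}$. By \eqref{eq:increment} and the Lipschitz property of $\delta_mV$, we have $|D_j(x)|\le L\rho_j/n$ for all $x$, and $\rho_j$ is independent of $\xi^{>j}$. Hence \eqref{eq:mgf}, applied conditionally, gives
\[
\E\big[e^{\theta\cdot D_j(x)}\mid\xi^{>j}\big]\le e^{C|\theta|^2/n^2}.
\]
Now split the sum in \eqref{eq:expansion} as $D_1+F+G$, where
\[
F(x,\xi^{>1})=\sum_{j=2}^kD_j(x),\qquad G(x,\xi^{>k})=\sum_{j=k+1}^nD_j(x).
\]
Integrating out the inputs in increasing order of $j$, we find for every fixed $x$ and $\theta$ that
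\begin{equation}\label{eq:subgaussian}
\E e^{\theta\cdot F(x,\xi^{>1})}\le e^{Ck|\theta|^2/n^2},\qquad\E e^{\theta\cdot G(x,\xi^{>k})}\le e^{C|\theta|^2/n}.
\end{equation}

Set $x=Y^1_t$ in \eqref{eq:expansion}. The right side of \eqref{eq:expansion} has $L^2$ norm at most $C/n$, and so does $D_1(Y^1_t)$. Since conditional expectation is a contraction in $L^2$,
\[
\big\|\E[\Delta^1_t\mid Z]\big\|_2\le\frac Cn+\big\|F(Y^1_t,\xi^{>1})\big\|_2+\big\|\E[G(Y^1_t,\xi^{>k})\mid Z]\big\|_2.
\]
By \eqref{eq:subgaussian} and \eqref{eq:info1},
\[
\E|F(Y^1_t,\xi^{>1})|^2\le\frac{Ck}{n^2}\big(1+\MI(Y^1_t;\xi^{>1})\big).
\]
Since $Y^1_t$ is a function of $Z$, \eqref{eq:subgaussian} and \eqref{eq:info2} give
\[
\E\big|\E[G(Y^1_t,\xi^{>k})\mid Z]\big|^2\le\frac Cn\,\MI(Z;\xi^{>k}).
\]
The last three displays prove \eqref{eq:key}. The horizon $T$ entered only through the constant of Lemma \ref{lm:resample}. \qed

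\subsection{Resampling, uniformly in time}\label{se:resampleuit}

It remains to prove Lemma \ref{lm:resample} under (UiT). Applying \eqref{eq:monotone} on the uniform probability space $\{1,\dots,n\}$ gives
\begin{equation}\label{eq:monotonen}
(\bV(y)-\bV(y'))\cdot(y-y')\le-\lambda|y-y'|^2,\qquad y,y'\in(\R^d)^n.
\end{equation}
We use this twice, first for the resampled particle and then for the others.

Let $O$ be the Ornstein--Uhlenbeck process
\[
dO_t=-O_t\,dt+\sqrt2\sigma\,d(B^j_t-\widetilde B^j_t),\qquad O_0=Y^j_0-\widetilde Y^j_0.
\]
It is a function of $(\xi^j,\widetilde\xi^j)$. Moreover $\sup_t\|O_t\|_\psi\le C$, because $O_t-e^{-t}O_0$ is a centered Gaussian with covariance at most $2\sigma^2I_d$. Let $\mathbf O_t\in(\R^d)^n$ have $j$th coordinate $O_t$ and all other coordinates zero. The noise cancels in $z=Y-\widetilde Y-\mathbf O$, which starts at zero and satisfies
\[
z'=\big[\bV(Y)-\bV(\widetilde Y+\mathbf O)\big]+\big[\bV(\widetilde Y+\mathbf O)-\bV(\widetilde Y)\big]+\mathbf O.
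\]
By \eqref{eq:monotonen}, $z\cdot z'\le-\lambda|z|^2+(2L+1)|O||z|$. Hence \eqref{eq:ode} gives
\[
|Y^j_t-\widetilde Y^j_t|\le|O_t|+|z_t|\le q(t):=|O_t|+(2L+1)\mathcal K|O|(t).
\]

Next let $\bar Y$ be $\widetilde Y$ with its $j$th coordinate replaced by $Y^j$, and let $w=Y-\bar Y$. Then $w_0=0$ and $w^j\equiv0$, while $(w^i)'=\bV^i(Y)-\bV^i(\widetilde Y)$ for $i\ne j$. The empirical measures of $\bar Y$ and $\widetilde Y$ are at $\W_1$ distance at most $q/n$, so $|\bV^i(\bar Y)-\bV^i(\widetilde Y)|\le Lq/n$ for $i\ne j$. By \eqref{eq:monotonen} and the Cauchy--Schwarz inequality,
\[
w\cdot w'\le w\cdot\big(\bV(Y)-\bV(\bar Y)\big)+\frac{Lq}n\sum_{i\ne j}|w^i|\le-\lambda|w|^2+\frac{Lq}{\sqrt n}|w|.
\]
Thus $\sqrt n\,|w_t|\le L\,\mathcal Kq(t)$ by \eqref{eq:ode}, and
\[
n\W_1(m^n_t,\widetilde m^n_t)\le\sum_i|Y^i_t-\widetilde Y^i_t|\le q(t)+\sqrt n\,|w_t|\le q(t)+L\,\mathcal Kq(t)=:r_t.
\]
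This $r_t$ is a function of $(\xi^j,\widetilde\xi^j)$. Minkowski's inequality gives $\|\mathcal Kf(t)\|_\psi\le\lambda^{-1}\sup_s\|f(s)\|_\psi$ for any process $f$, and so $\sup_t\|r_t\|_\psi\le C$. \qed

\end{document}
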